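\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Web}{\mathrm{Web}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hT}{\widehat{T}}

\title{\Large Murphy's law for fiber functors on tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a configuration of points and lines in a projective plane, we build a fiber functor on the category of tilting modules for $\SL_3$ whose deformations remember those of the configuration. It follows that every singularity of finite type over $\Z[1/6]$ occurs on the moduli scheme of these fiber functors. Up to retraction, the same holds for $\SL_n$ for all $n\ge 3$ in every characteristic, and for all simply connected simple groups of rank at least $4$ in characteristic other than $2$ and $3$. In particular, for every $p$ and $r$ there are fiber functors in characteristic $p$ which lift modulo $p^r$ and no further.
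\end{abstract}

\section{Introduction}

This paper determines how complicated the space of fiber functors on the category $\Tilt(\SL_n)$ of tilting modules can be. As in \cite{Jo}, a \emph{fiber functor} is a linear monoidal functor to finite dimensional vector spaces. It need not preserve braidings or dimensions.

For $n=2$ there is a complete classification \cite{Bi,EO,Ya}. A fiber functor is a non-degenerate bilinear form satisfying one trace equation. Those of a given dimension $N\ge2$ are therefore parametrized by a hypersurface in $\GL_N$, which is flat over $\Z$. See \cite{Tu} for other groups of semisimple rank one.

For $n\ge3$ there is no such description. Ewen--Ogievetsky \cite{EwO} and Ohn \cite{Oh} studied the case of $\SL_3$ in which the defining representation goes to a three dimensional complex vector space. Gurevich \cite{Gu} obtained examples of larger dimension by gluing examples of smaller rank. Jones \cite{Jo} found a very different family, attached to triangle presentations of order $q$, and McGovern \cite{Mc} extended it to module categories. Their constructions require the characteristic to divide $q-1$. This raises two questions. Is there a description of all fiber functors in higher rank, comparable to the one for $\SL_2$? And how much of the theory is special to positive characteristic?

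Following Vakil \cite{Va}, a moduli space satisfies \emph{Murphy's law} if every singularity occurs on it, up to smooth parameters. Let $\Fib_N$ be the affine scheme over $\Z$ parametrizing fiber functors for $\SL_3$ which send the defining representation to a based module of rank $N$. Our two main results are the following.

\medskip
\noindent(\textbf{Theorem} \ref{murphy}) Every singularity type of finite type over $\Z[1/6]$ occurs on $\Fib_N$ for some $N$.

\medskip
\noindent(\textbf{Theorem} \ref{retract}) Let $k$ be algebraically closed. Let $G=\SL_n$ with $n\ge3$, or let $G$ be simply connected and simple of rank at least $4$ with $\mathrm{char}\,k\ne2,3$. The formal neighborhood of any $k$-point of any scheme of finite type over $\Z$ is a retract of the deformation functor of some fiber functor on $\Tilt(G)$.

\medskip

Thus a description of the moduli of fiber functors for the single group $\SL_3$ would have to include every singularity over $\Z[1/6]$. For example, there are generically non-reduced components in characteristic $0$, and for each $p\ge5$ there are components lying entirely in characteristic $p$. For all $n\ge3$ and all primes $p$, the obstruction to lifting a fiber functor on $\Tilt(\SL_n)$ can appear at any prescribed power of $p$ (Corollary \ref{nolift}). By contrast, tensor functors between non-degenerate fusion categories lift to characteristic $0$ \cite[Section 9]{ENO}. We also obtain a statement for involutive solutions of the Yang--Baxter equation (Proposition \ref{ybe}).

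The weaker form of Murphy's law in the second theorem was introduced by Jelisiejew \cite{Je} for Hilbert schemes of points. We prove the exact form only for $\SL_3$ and away from $2$ and $3$, and we do not treat the types $B_2$, $G_2$, $B_3$ and $C_3$.

As in \cite{Va}, the singularities come from Mn\"ev's universality theorem, in the form proved by Lee and Vakil \cite{LV}. To turn a configuration into a fiber functor, we add two cubic tensors to one of Gurevich's glued examples. The web relations then reduce to a bilinear equation, in which we can encode the incidence of a point and a line. The difficulty is to control \emph{all} nearby fiber functors. For this we use the automorphism of a fiber functor which compares left and right duals. We make its eigenvalues generic, so that every deformation carries a very fine grading.

The paper is organized as follows. Section \ref{prelims} recalls incidence schemes. In Section \ref{categories} we write the web relations in coordinates and solve them using two cubic tensors. Section \ref{functors} constructs the functors and proves the theorems. The main technical step is Lemma \ref{rigid}.

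\section{Preliminaries: Singularities and incidence schemes}\label{prelims}

A \emph{singularity type} is a class of pointed schemes under the equivalence relation generated by smooth pointed morphisms.

Throughout, $k$ is an algebraically closed field. We let $O$ be $k$ in characteristic $0$, and the ring of Witt vectors of $k$ otherwise. A \emph{test ring} is an Artinian local $O$-algebra $(R,\fm)$ with residue field $k$. For a scheme $S$ and $s\in S(k)$, let $\widehat S_s(R)$ be the set of $R$-points lifting $s$. A functor $\Phi$ on test rings is a \emph{retract} of $\Psi$ if there are natural transformations $\Phi\to\Psi\to\Phi$ composing to the identity.

Let $I,J$ be finite sets with a relation $\sim$ between them, and with four distinguished elements of $I$. The associated \emph{incidence scheme} $X$ parametrizes points $P_i$ $(i\in I)$ and lines $L_j$ $(j\in J)$ in $\mathbb P^2_{\Z}$ such that
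\begin{enumerate}
\item the four distinguished points are the standard projective frame;
\item $P_i\cdot L_j=0$ if $i\sim j$, and $P_i\cdot L_j$ is invertible if $i\nsim j$.
\end{enumerate}
The incidence schemes of \cite{LV} are open subschemes of these.

\begin{thm}[{\cite[Theorem 1.3 and Section 2.1]{LV}}]\label{mnev}
Let $S$ be a scheme of finite type over $\Z$. Every point of $S$ lies in the image of a smooth morphism from an open subscheme of an incidence scheme.
\end{thm}

Call $\xi\in X(k)$ \emph{spanning} if four of its lines are in general position. Then the points, and also the lines, still span after any one of them is removed. Adding four lines incident with none of the points replaces $X$ by a smooth cover, so this condition can always be arranged.

\begin{lem}\label{twopoints}
Let $s$ be a closed point of residue characteristic $p$ on a scheme $S$ of finite type over $\Z$. There are an incidence scheme $X$ and spanning points $\xi^\pm\in X(\overline{\mathbb F}_p)$ such that a neighborhood of $\xi^+$ has a smooth morphism to $S$ taking $\xi^+$ to $s$, and $X$ is smooth over $\Z$ at $\xi^-$.
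\end{lem}

\begin{proof}
We may assume that $S$ is closed in $\mathbb A^d$. Apply Theorem \ref{mnev} to the point $(s,0,0)$ of
$$(S\times\mathbb A^1\times 0)\cup(\mathbb A^d\times0\times\mathbb A^1).$$
The image of a smooth morphism is open, so it contains geometric points $(s,a,0)$ and $(s,0,b)$ with $a,b\ne0$. Choose $\xi^+$ and $\xi^-$ above these, and add four general lines.
\end{proof}

\section{Categories and diagrammatics}\label{categories}

\subsection{$\SL_3$ webs}

Kuperberg's spider \cite{Ku} is the pivotal category $\Web(\SL_3)$ generated by an oriented strand and by a trivalent sink and source, both invariant under rotation. With the signs of \cite{Jo}, the relations say that a circle is $3$, a bigon is twice a strand, and a square is the sum of its two resolutions. The non-elliptic webs are a basis over $\Z$. Hence every integral web relation valid in characteristic $0$ holds over every ring, and this is the category denoted $\Web(\SL_3^{\pm})$ in \cite{Jo}.

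Consider a monoidal functor from $\Web(\SL_3)$ to free modules of finite rank over a commutative ring $R$. Let $V$ and $W$ be the images of the two oriented strands. We identify $W=V^*$ using the cap $V\otimes W\to R$. The other cap is then $w\otimes v\mapsto w(\varphi v)$ for some $\varphi\in\GL(V)$. The vertices give tensors $\omega:V^{\otimes3}\to R$ and $\eta=\sum v_1\otimes v_2\otimes v_3\in V^{\otimes 3}$, and rotation invariance reads
\begin{equation}\label{cyclic}
\omega(v_1,v_2,v_3)=\omega(\varphi v_3,v_1,v_2),\qquad \eta=\sum\varphi^{-1}v_3\otimes v_1\otimes v_2 .
\end{equation}
Applying this three times shows that $\varphi$ preserves $\omega$ and $\eta$.

Choose a basis of $V$. The merge $m:V\otimes V\to W$ and the split $s:W\to V\otimes V$ are
$$m(u\otimes u')=\sum_r\omega_{ruu'}\,r^*,\qquad s(r^*)=\sum_{u,u'}\eta^{uu'r}\,u\otimes u'.$$
The circle and bigon relations are
\begin{equation}\label{bigon}
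\tr\,\varphi=\tr\,\varphi^{-1}=3,\qquad \sum_{u,u'}\eta^{uu'r}\omega_{r'uu'}=2\delta_{rr'} .
\end{equation}
Put $\theta=(1\otimes m)(s\otimes1):W\otimes V\to V\otimes W$ and $\theta'=(m\otimes1)(1\otimes s)$. The square is $\theta'\theta$. Its matrix entry from $r_1^*\otimes r_2$ to $r_4^*\otimes r_3$ is
$$Q(r_1,r_2,r_3,r_4)=\sum_{u_1,\dots,u_4}\eta^{u_4u_1r_1}\,\omega_{u_2u_1r_2}\,\eta^{u_3r_3u_2}\,\omega_{r_4u_4u_3}.$$
We think of a term as a labeling of the square. Vertex $h$ has outer label $r_h$, and the inner edge from vertex $h$ to vertex $h+1$ has label $u_h$. The square relation is
\begin{equation}\label{square}
Q(r_1,r_2,r_3,r_4)=\delta_{r_1r_4}\delta_{r_2r_3}+r_1^*(\varphi r_2)\,\delta_{r_3r_4}.
\end{equation}
Conversely, any solution $(\varphi,\omega,\eta)$ of (\ref{cyclic})--(\ref{square}) defines a monoidal functor. The scheme of solutions with $V$ of rank $N$ is $\Fib_N$. Isomorphisms of functors are given by the action of $\GL_N$.

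\subsection{Tilting modules and deformations}

For a split reductive group $G$, let $\Tilt(G)$ be the category of $G$-modules, free of finite rank over $O$, whose reduction to $k$ is tilting. All tilting modules over $k$, and all morphisms between them, lift to this category \cite[Chapter II.E]{Ja}. Tensor products of tilting modules are tilting, and so are their restrictions to Levi subgroups \cite{Ma}. By \cite[Remark 3.4]{Jo} and Nakayama's lemma, $\Tilt(\SL_3)$ is the additive idempotent completion of $\Web(\SL_3)$ over $O$.

A \emph{deformation} of a fiber functor $F$ over a test ring $R$ is an $O$-linear monoidal functor from $\Tilt(G)$ to free $R$-modules of finite rank, together with an identification of its reduction with $F$. We write $\Def_F(R)$ for the set of isomorphism classes.

\subsection{Solutions from two cubic tensors}

Let $\mathcal A$ be a finite set of \emph{letters} with a fixed point free involution $\ell\mapsto\bar\ell$. Fix a collection of three element subsets of $\mathcal A$, called \emph{triples}. A letter $\ell$ is \emph{linking} if each of $\ell$ and $\bar\ell$ belongs to some triple. We assume:
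\begin{equation}\label{linking}
\text{every triple contains at most one linking letter.}
\end{equation}
Choose units $t_\ell,\rho_\ell\in R$, and put $g_\ell=t_\ell\rho_\ell/\rho_{\bar\ell}$. We require
\begin{equation}\label{constants}
t_\ell t_{\bar\ell}=1,\qquad\sum_{\ell\in\mathcal A}t_\ell=2,\qquad t_ut_vt_w=1,\qquad g_ug_vg_w=-1
\end{equation}
for all letters $\ell$ and all triples $\{u,v,w\}$. Let $T_{uvw}$ and $\hT_{uvw}$ be arrays which vanish unless $\{u,v,w\}$ is a triple, and which satisfy $T_{uvw}=t_wT_{wuv}$ and $\hT_{uvw}=t_w\hT_{wuv}$. Each array thus has two free entries per triple, one for each cyclic order.

Let $V$ have basis $\mathcal A\sqcup\{x\}$. Set $\varphi x=x$ and $\varphi\ell=t_\ell\ell$, and let the non-zero entries of $\omega$ and $\eta$ be
\begin{equation}\label{ansatz}
\begin{aligned}
\omega_{x\ell\bar\ell}=\omega_{\ell\bar\ell x}&=\rho_\ell,&\quad\omega_{\bar\ell x\ell}&=t_\ell\rho_\ell,&\quad\omega_{uvw}&=T_{uvw},\\
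\eta^{x\ell\bar\ell}=\eta^{\ell\bar\ell x}&=(t_\ell\rho_\ell)^{-1},&\eta^{\bar\ell x\ell}&=\rho_\ell^{-1},&\eta^{uvw}&=\hT_{\bar w\bar v\bar u}.
\end{aligned}
\end{equation}
For $T=\hT=0$, this is the gluing \cite{Gu} of a rank two solution with a line.

For a word $(w_1,w_2,w_3,w_4)$ of letters, abbreviate $t_{w_1},\rho_{w_1},\rho_{\bar w_1}$ to $t_1,\rho_1,\rho_{\bar1}$, and so on. Put $\langle12|34\rangle=\sum_{u}T_{w_1w_2u}\hT_{w_3w_4\bar u}$, and similarly for other orders.

\begin{prop}\label{cubic}
The data (\ref{ansatz}) define a fiber functor if and only if, for every word,
\begin{equation}\label{four}
\frac{\rho_{\bar4}}{t_1t_4\rho_1}\langle12|34\rangle+\frac{\rho_4}{t_1\rho_{\bar3}}\langle23|41\rangle+\frac{\rho_{\bar2}}{\rho_3}\langle34|12\rangle+\frac{t_2\rho_2}{\rho_{\bar1}}\langle41|23\rangle=0 .
\end{equation}
Rotating the word changes this equation only by a unit.
\end{prop}

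\begin{proof}
The relations (\ref{cyclic}) and the circle relations are immediate.

Call a vertex of a labeled bigon or square \emph{cubic} if all three of its labels are letters. Any other vertex has labels $x,\ell,\bar\ell$. Suppose that no inner edge is labeled $x$. Starting from a cubic vertex, follow either inner edge until the next cubic vertex, which may be the same one. The letters at the two ends of this path, read in the triples of $T$ and $\hT$, are bars of each other. So the triple we started from has two linking letters, contrary to (\ref{linking}). Hence a term with no inner $x$ has no cubic vertex.

The bigon is now diagonal, with entry $\sum t_\ell^{-1}=2$ at $x$ and $1+1$ at each letter. For the square there are three cases.

\textbf{Case 1}: no inner $x$. All outer labels are $x$, and the total is $\sum t_\ell^{-1}=2$, as (\ref{square}) requires.

\textbf{Case 2}: two inner edges are labeled $x$. They are opposite, and all outer labels are letters. The term $u_1=u_3=x$ is $\delta_{r_1r_4}\delta_{r_2r_3}$. The term $u_2=u_4=x$ is $t_{r_1}\delta_{r_1r_2}\delta_{r_3r_4}$.

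\textbf{Case 3}: one inner edge is labeled $x$. Each of the two vertices not on this edge is cubic or has outer label $x$. If both have outer label $x$, we get the remaining entries of the right side of (\ref{square}), namely
$$Q(x,x,\ell,\ell)=Q(\ell,x,x,\ell)=Q(x,\ell,\ell,x)=1,\qquad Q(\ell,\ell,x,x)=t_\ell.$$
If one is cubic, there are two terms for the given outer labels:
$$Q(x,v,\bar w,u)=\rho_{\bar w}^{-1}\big(g_u+g_v^{-1}g_w^{-1}\big)\omega_{uvw},\qquad Q(w,x,v,\bar u)=\rho_{\bar u}\big(g_v^{-1}+g_ug_w\big)\eta^{uvw}.$$
These vanish by (\ref{constants}), since $g_{\bar\ell}=g_\ell^{-1}$. The other two positions of $x$ follow by rotating the square through a half turn. If both vertices are cubic, write the outer labels as $(\bar w_1,w_2,\bar w_3,w_4)$. The terms with $u_4$, $u_3$, $u_2$, $u_1$ equal to $x$ are the four terms of (\ref{four}), in that order. This proves the first statement.

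Finally, (\ref{four}) is vacuous unless the word splits along a linking letter into two triples. In that case $t_1t_2t_3t_4=g_1g_2g_3g_4=1$. Passing to the word $(w_2,w_3,w_4,w_1)$ multiplies the coefficients of $\langle12|34\rangle$ and $\langle34|12\rangle$ by $\rho_1\rho_3/(t_2\rho_{\bar2}\rho_{\bar4})$. It multiplies the other two by $\rho_{\bar1}\rho_{\bar3}/(t_2\rho_2\rho_4)$. These factors are equal.
\end{proof}

When every $g_\ell$ is $-1$, the left side of (\ref{four}) is a twisted form of the necklace bracket \cite{Ko} of $T$ and $\hT$.

\section{The functors}\label{functors}

Fix an incidence scheme $X$, with data $(I,J,\sim)$. Our letters are
$$e_1,e_2,e_3,\qquad a_i,b_i\ (i\in I),\qquad c_j,d_j\ (j\in J),\qquad f_{ij}\ (i\nsim j),\qquad z,$$
together with their bars. The triples are
\begin{equation}\label{triples}
\{a_i,b_i,e_\alpha\},\qquad\{c_j,d_j,\bar e_\alpha\},\qquad\{b_i,c_j,f_{ij}\},\qquad\{d_j,a_i,\bar f_{ij}\}.
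\end{equation}
Only the last letter of each is linking, so (\ref{linking}) holds. Let $E$ and $\bar E$ be the spans of the $e_\alpha$ and of the $\bar e_\alpha$.

Let $D$ be the free abelian group on symbols $x,e,a_i,c_j,z$. Give each $e_\alpha$ degree $e$, give $x,a_i,c_j,z$ their own degrees, and put
$$\deg b_i=-e-a_i,\quad\deg d_j=e-c_j-2x,\quad\deg f_{ij}=e+a_i-c_j-3x,\quad\deg\bar\ell=-x-\deg\ell.$$
The \emph{weight} of a basis vector is its degree in $D_0=D/\Z x$. Letters have non-zero weight, and the weight spaces of $V$ other than $E$ and $\bar E$ have rank one.

\begin{lem}\label{weights}
\begin{enumerate}
\item Three letters, with repetition allowed, have total weight zero exactly when they form a triple or the bar of a triple.
\item There is a character $t:D_0\to k^\times$ with $\sum_\ell t_\ell=2$ such that $t(\mu)\ne1$ for every non-zero sum $\mu$ of at most four weights of letters.
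\end{enumerate}
\end{lem}

\begin{proof}
(1) Compare coefficients of the symbols $a_i$ and $c_j$. Two letters of type $f$ or $\bar f$ would have to cancel each other, which leaves no weight for the third. If $f_{ij}$ occurs, the other two letters come from $\{\bar a_i,b_i\}$ and $\{c_j,\bar d_j\}$, and the coefficient of $e$ forces $\{b_i,c_j\}$ or $\{\bar a_i,\bar d_j\}$. The case of $\bar f_{ij}$ is symmetric. If neither occurs, two of the letters must be $\{a_i,b_i\}$, $\{c_j,d_j\}$ or their bars, and this determines the weight of the third.

(2) The equation has the form $t_z+t_z^{-1}=h$, where $h$ is a Laurent polynomial with more than two terms in the other coordinates. Every component of this hypersurface dominates the torus of those coordinates. If a non-zero $\mu$ were trivial on a component, then $t_z$ would be a root of a monomial there, and $h$ would have at most two terms. So a general point of the hypersurface works.
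\end{proof}

Fix such a $t$. Fix also a character $\chi:D_0\to k^\times$ with $\chi_z^3\neq1$, and put $g_\ell=-\chi_\ell$. Take $\rho_{\bar\ell}=1$ and $\rho_\ell=g_\ell/t_\ell$ for the unbarred letters $\ell$. Then (\ref{constants}) holds. Since $t_z^2\ne1$, Hensel's lemma lifts these constants to $O$, and we fix a lift.

Let $\xi^\pm=(P^\pm_i,L^\pm_j)$ be two points of $X$ over a test ring, with the points and lines represented by vectors. Define
\begin{equation}\label{base}
\begin{aligned}
T_{a_ib_ie_\alpha}&=P^+_{i,\alpha},&\quad\hT_{c_jd_j\bar e_\alpha}&=L^+_{j,\alpha},&\quad\hT_{b_ic_jf_{ij}}&=1,&\quad T_{d_ja_i\bar f_{ij}}&=\lambda^+_{ij},\\
\hT_{b_ia_ie_\alpha}&=P^-_{i,\alpha},&T_{d_jc_j\bar e_\alpha}&=L^-_{j,\alpha},&T_{c_jb_if_{ij}}&=1,&\hT_{a_id_j\bar f_{ij}}&=\lambda^-_{ij},
\end{aligned}
\end{equation}
and let all entries which are not rotations of these be zero.

Up to rotation, (\ref{four}) is non-trivial only for the words $(a_i,b_i,c_j,d_j)$ and $(b_i,a_i,d_j,c_j)$. If $i\sim j$, it says $P_i^\pm\cdot L_j^\pm=0$, which holds. If $i\nsim j$, it says that $\lambda^\pm_{ij}$ is a certain unit times $P_i^\pm\cdot L_j^\pm$, and we define $\lambda_{ij}^\pm$ this way.

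By Proposition \ref{cubic} we obtain a fiber functor $F(\xi^+,\xi^-)$, graded by $D_0$. Using only the first row of (\ref{base}), we obtain a fiber functor $F(\xi^+)$, which is graded by $D$.

\subsection{Recovering the configuration}

Let $V$ and $W$ be graded as above, and let $m$ and $s$ be any weight preserving maps over a test ring. We do not assume (\ref{cyclic}). Consider the rank six summand
$$K=(x\otimes E^*)\oplus(\bar E\otimes x^*)\subseteq V\otimes W.$$
For $\{w_1,w_2\}=\{a_i,b_i\}$, let $P(w_1,w_2)$ be the component of $\theta(\bar w_1^*\otimes w_2)$ in $K$. For $\{w_3,w_4\}=\{c_j,d_j\}$, let $L(w_3,w_4)\in K^*$ be the coefficient of $w_4^*\otimes\bar w_3$ in $\theta'|_K$. For data of the form (\ref{ansatz}), with constants depending only on weights, we have
\begin{equation}\label{coords}
P(w_1,w_2)=(T_{w_1w_2e_\alpha};\,\hT_{w_1w_2e_\alpha})_\alpha,\qquad L(w_3,w_4)=(\hT_{w_3w_4\bar e_\alpha};\,T_{w_3w_4\bar e_\alpha})_\alpha,
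\end{equation}
up to multiplying each half by a unit.

\begin{lem}\label{recover}
Let $\xi^\pm\in X(k)$ be spanning. Suppose that $\theta'\theta$ is the identity in every non-zero weight, and that either
\begin{enumerate}
\item $m,s$ reduce to those of $F(\xi^+,\xi^-)$, or
\item $m,s$ are graded by $D$, and reduce to those of $F(\xi^+)$ up to units depending only on degrees.
\end{enumerate}
Then the vectors $P(a_i,b_i)$ and covectors $L(c_j,d_j)$ define a point of $\widehat X_{\xi^+}(R)$. It is invariant under graded isomorphisms. For the functors defined by (\ref{base}) over $R$, it is the configuration in the first row.
\end{lem}

\begin{proof}
By hypothesis $Q(\bar w_1,w_2,\bar w_3,w_4)=0$. None of the $w_h$ lies in the bar of a triple, so by Lemma \ref{weights} every cubic vertex in this sum carries one of the triples (\ref{triples}). By (\ref{linking}), there is no term without an inner $x$. Weights rule out terms with two.

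The terms with $u_4=x$ or $u_2=x$ add up to $P(w_1,w_2)\cdot L(w_3,w_4)$. The terms with $u_1=x$ or $u_3=x$ require the letter $f_{ij}$ to exist, and require $b_i$ and $c_j$ to be cyclically adjacent in the word. Therefore
\begin{equation}\label{incid}
\begin{aligned}
P(a_i,b_i)\cdot L(d_j,c_j)=P(b_i,a_i)\cdot L(c_j,d_j)&=0&&\text{for all }i,j,\\
P(a_i,b_i)\cdot L(c_j,d_j)=P(b_i,a_i)\cdot L(d_j,c_j)&=0&&\text{for }i\sim j.
\end{aligned}
\end{equation}

In case (1), three of the $L(d_j,c_j)$ are independent modulo $\fm$. Their common kernel is a rank three summand of $K$, which contains the $P(a_i,b_i)$ and is spanned by them. In case (2), the $P(a_i,b_i)$ have degree $x-e$, so they lie in the rank three summand $x\otimes E^*$ and span it.

In both cases we use the frame to identify the projectivization of this summand with $\mathbb P^2$. The second line of (\ref{incid}) gives the required incidences, and the non-incidences can be checked modulo $\fm$. Invariance is clear from the construction, and the last statement follows from (\ref{coords}).
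\end{proof}

\subsection{Murphy's law}

Let $F_0=F(\xi^+,\xi^-)$, with $\xi^\pm\in X(k)$ spanning. In any deformation of $F_0$, the generalized eigenspaces of $\varphi$ lift the weight spaces of $V$. Since $\varphi$ preserves $\omega$ and $\eta$, Lemma \ref{weights}(2) shows that these tensors have weight zero. So \emph{every deformation of $F_0$ is canonically graded by $D_0$.}

Let $\mathcal Y\subseteq\Fib_N$ be the subscheme of solutions of the form (\ref{ansatz}) for the triples (\ref{triples}), where $t_\ell$ and $\rho_\ell$ may vary but depend only on the weight of $\ell$, and $\rho_{\bar e_\alpha}=1$.

\begin{lem}\label{rigid}
Suppose $\mathrm{char}\,k\ne2,3$. Every point of $\Fib_N(R)$ lifting $F_0$ can be moved into $\mathcal Y(R)$ by a change of basis. If the point already lies in $\mathcal Y$ modulo an ideal, the change of basis can be chosen trivial modulo that ideal.
\end{lem}

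\begin{proof}
Project the basis onto the generalized eigenspaces of $\varphi$. Then change the basis of $\bar E$ so that $\omega_{x\bar e_\alpha e_\beta}=\delta_{\alpha\beta}$. These changes have the stated property, and we show that no others are needed.

Define $T$ and $\hT$ from $\omega$ and $\eta$ as in (\ref{ansatz}). Call the following entries \emph{extra}: $\omega_{xxx}$, $\eta^{xxx}$, and the entries of $T$ and $\hT$ on bars of triples. They generate an ideal $\fa\subseteq\fm$. We first prove $\fa=\fm\fa$. Note that modulo $\fm\fa$, in a product with an extra factor, all other factors may be replaced by their values at $F_0$.

\medskip
\textbf{Step 1}: the entries $\omega_{xxx}$ and $\eta^{xxx}$. Neither $z$ nor $\bar z$ occurs at a cubic vertex. So each of the following sums has two terms, and modulo $\fm\fa$ we find
$$0=Q(x,z,x,\bar z)\equiv\rho_{\bar z}g_z^{-1}(g_z^3+1)\,\eta^{xxx},\qquad0=Q(z,x,\bar z,x)\equiv\rho_z^{-1}g_z^{-1}(g_z^3+1)\,\omega_{xxx}.$$
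Since $g_z^3\ne-1$ in $k$, both entries lie in $\fm\fa$.

\medskip
\textbf{Step 2}: bars of triples. In the words used below, no two adjacent letters have opposite weights. Hence $Q(\bar w_1,w_2,\bar w_3,w_4)=0$, and no term has two inner $x$'s. A term with no inner $x$ has at least two extra factors, since by (\ref{linking}) three consecutive vertices cannot all carry triples. Such a term lies in $\fm\fa$. Each remaining term has an extra factor, so (\ref{four}) holds modulo $\fm\fa$ for these words, with the constants of $F_0$.

First take $\{w_1,w_2\}=\{\bar a_i,\bar b_i\}$ and $\{w_3,w_4\}=\{a_{i'},b_{i'}\}$ with $i'\ne i$. The terms $\langle23|41\rangle$ and $\langle41|23\rangle$ vanish by Lemma \ref{weights}. The two orders of $w_3,w_4$ give
$$\sum_\alpha P^+_{i',\alpha}\hT_{w_1w_2\bar e_\alpha}\equiv0,\qquad\sum_\alpha P^-_{i',\alpha}T_{w_1w_2\bar e_\alpha}\equiv0.$$
The points $P^\pm_{i'}$ with $i'\ne i$ span, so all entries on $\{\bar a_i,\bar b_i,\bar e_\alpha\}$ lie in $\fm\fa$. Here and below, (\ref{cyclic}) accounts for rotations of an entry. The same argument with the lines treats $\{\bar c_j,\bar d_j,e_\alpha\}$.

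Next take $\{w_1,w_2\}=\{\bar c_j,\bar f_{ij}\}$ and $\{w_3,w_4\}=\{e_\alpha,a_i\}$. The terms $\langle23|41\rangle$ and $\langle41|23\rangle$ either vanish or contain an entry on $\{\bar c_j,\bar d_j,e_\alpha\}$, so they lie in $\fm\fa$. The two orders of $w_3,w_4$ give
$$P^+_{i,\alpha}\hT_{w_1w_2\bar b_i}\equiv0,\qquad P^-_{i,\alpha}T_{w_1w_2\bar b_i}\equiv0$$
for all $\alpha$. This treats $\{\bar b_i,\bar c_j,\bar f_{ij}\}$. Finally, $\{w_1,w_2\}=\{\bar d_j,f_{ij}\}$ and $\{w_3,w_4\}=\{b_i,e_\alpha\}$ treat $\{\bar d_j,\bar a_i,f_{ij}\}$ in the same way.

Thus $\fa=\fm\fa$, and $\fa=0$ by Nakayama's lemma.

\medskip
\textbf{Step 3}: the operator $\varphi$. Each covector $\omega(a_i,b_i,\cdot)\in E^*$ is an eigenvector for $\varphi$. Four of them form a projective frame, so $\varphi$ is scalar on $E$. It is then scalar on $\bar E$, by the perfect pairing $\omega(x,\cdot,\cdot)$.

Write $\varphi x=\kappa x$ and $\varphi\ell=t_\ell\ell$, so that $\kappa t_\ell t_{\bar\ell}=1$. Some $\omega_{a_ib_ie_\alpha}$ and some $\eta^{\bar e_\beta\bar a_i\bar b_i}$ are units. Hence $t_{a_i}t_{b_i}t_e=t_{\bar a_i}t_{\bar b_i}t_{\bar e}=1$, and therefore $\kappa^3=1$.

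\medskip
\textbf{Step 4}: entries containing one $x$. For letters $\ell,\ell'$ put
$$Z_{\ell\ell'}=t_\ell\sum_u\eta^{\ell ux}\omega_{x\ell'u}.$$
Let $y\in\{z,\bar z\}$ and $\ell\ne y$. All terms of $Q(\ell,y,y,\ell')$ have $u_1=u_3=x$, so (\ref{cyclic}) and (\ref{square}) give
$$\kappa Z_{\ell\ell'}Z_{yy}=\delta_{\ell\ell'}.$$
Using both choices of $y$, we see that $Z$ is a scalar $\zeta$ with $\kappa\zeta^2=1$. Thus $\zeta^6=1$. Since $\zeta\equiv1$ modulo $\fm$ and $6$ is invertible, $\zeta=\kappa=1$.

Let $M_{\alpha\beta}=\omega_{xe_\alpha\bar e_\beta}$. As $Z=1$, the matrix $\eta^{\bar e_\alpha e_\beta x}$ is scalar. In the equation $Q(x,a_i,\bar b_i,e_\alpha)=0$, the terms with $u_3=x$ contribute a unit times $\sum_\beta M_{\alpha\beta}T_{e_\beta a_ib_i}$. The only other term has $u_2=x$, and is a unit times $T_{e_\alpha a_ib_i}$. The units do not depend on $\alpha$. So $M$ has a projective frame of eigenvectors, and is scalar.

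Put $\rho_\ell=\omega_{x\ell\bar\ell}$. By (\ref{cyclic}) and $Z=1$, the tensors now have the form (\ref{ansatz}). The circle relation gives $\sum t_\ell=2$. Each triple carries a unit entry of $T$, possibly after changing $\alpha$, so the formula for $Q(x,v,\bar w,u)$ in the proof of Proposition \ref{cubic} gives $g_ug_vg_w=-1$. Hence (\ref{constants}) holds, and our point lies in $\mathcal Y$.
\end{proof}

We can now prove our first main result.

\begin{thm}\label{murphy}
Suppose $\mathrm{char}\,k\ne2,3$, and let $\xi^\pm\in X(k)$ be spanning. Then $\Fib_N$ at $F(\xi^+,\xi^-)$ has the singularity type of $X\times X$ at $(\xi^+,\xi^-)$. Consequently, every singularity type of finite type over $\Z[1/6]$ occurs on some $\Fib_N$.
\end{thm}

\begin{proof}
Lemma \ref{rigid} verifies the infinitesimal lifting criterion for the action map $\GL_N\times\mathcal Y\to\Fib_N$ at $(1,F_0)$, so this map is smooth there. We show that $\mathcal Y$ is smooth over $X\times X$ near $F_0$.

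The constants on $\mathcal Y$ are two characters $t$ and $-g$ of $D_0$, and the units $\rho_{\bar\ell}$ for unbarred $\ell\ne e_\alpha$. They are subject only to $\sum t_\ell=2$. Since $t_z^2\ne1$, they range over a scheme smooth over $\Z$ near our point.

The other coordinates are the free entries of $T$ and $\hT$. By Proposition \ref{cubic}, there is one equation for each pair $(i,j)$ and each of the six cyclic orders of $a_i,b_i,c_j,d_j$.

Let $i\nsim j$. Four of these orders have $b_i$ adjacent to $c_j$. The corresponding equations are affine linear in the four entries on $\{d_j,a_i,\bar f_{ij}\}$, and these entries occur in no other equation. By (\ref{base}), the coefficient matrix at $F_0$ is diagonal and invertible, after ordering the entries suitably. So near $F_0$ these four equations eliminate these four entries, and the entries on $\{b_i,c_j,f_{ij}\}$ are left free.

By (\ref{coords}), the remaining entries may be replaced by the vectors $P(\cdot,\cdot)\in K$ and $L(\cdot,\cdot)\in K^*$. The remaining equations are exactly (\ref{incid}). Near $F_0$, the first line of (\ref{incid}) says that $K=K^+\oplus K^-$, where the rank three summands are spanned by the $P(a_i,b_i)$ and by the $P(b_i,a_i)$, and that the $L(c_j,d_j)$ vanish on $K^-$ and the $L(d_j,c_j)$ on $K^+$. The second line says that each of $\mathbb P(K^\pm)$ carries a configuration with the given incidences.

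The choices beyond a point of $X\times X$ are the splitting, a projective frame in each summand, and a scale for each vector and covector. All are smooth, which proves the first statement.

Now let $S$ be of finite type over $\Z[1/6]$. For a closed point $s$, take $\xi^\pm$ from Lemma \ref{twopoints}. Then a neighborhood of $(1,F_0)$ in $\GL_N\times\mathcal Y$ is smooth over both $\Fib_N$ and $S$. Its image in $S$ is an open set containing $s$. As $s$ varies, these open sets cover $S$.
\end{proof}

\subsection{Groups of higher rank}

\begin{thm}\label{retract}
Let $G=\SL_n$ with $n\ge3$, or let $G$ be simply connected and simple of rank at least $4$ with $\mathrm{char}\,k\ne2,3$. For every scheme $S$ of finite type over $\Z$ and every $s\in S(k)$, there is a fiber functor $F$ on $\Tilt(G)$ over $k$ such that $\widehat S_s$ is a retract of $\Def_F$.
\end{thm}

By Theorem \ref{mnev}, and since smooth morphisms have formal sections, it suffices to treat $\widehat X_\xi$ for a spanning $\xi\in X(k)$.

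For $\SL_3$ we take $F=F(\xi,\xi)$. Normalizing one coordinate of each vector makes $\xi'\mapsto F(\xi',\xi')$ a natural map $\widehat X_\xi\to\Def_F$. Deformations of $F$ are canonically graded in every characteristic, so Lemma \ref{recover}(1) gives a left inverse.

For the other groups we restrict to a Levi subgroup, and then twist by a bicharacter as in \cite{Re}. The twist will force deformations to stay graded.

Choose simple roots $\alpha_1,\alpha_2$ spanning a subsystem of type $A_2$; for $\SL_n$, take the first two. The corresponding Levi subgroup has derived group $\SL_3$. Let $C$ be its central torus. Let $Y$ be the indecomposable tilting module of highest weight $\varpi_1$. Our hypotheses ensure that $\bigwedge^2Y$ and $\bigwedge^3Y$ are tilting. For $h\le3$, the \emph{top part} of $Y^{\otimes h}$ or $\bigwedge^hY$ is its $C$-weight space of weight $h\varpi_1$. It is the corresponding power of the defining representation of $\SL_3$.

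Restriction to $\SL_3\times C$, followed by $F(\xi)$, is a fiber functor on $\Tilt(G)$ graded by the lattice $\Lambda=D\oplus X^*(C)$. Let $B$ be an alternating integral form on $\Lambda$. Let $\epsilon\in O$ be a root of unity whose order is an odd prime different from $\mathrm{char}\,k$. We define $F$ by multiplying the tensor structure by $\epsilon^{B(\mu,\nu)}$ on components of degrees $\mu$ and $\nu$. The same recipe over test rings gives a map $\widehat X_\xi\to\Def_F$.

For each simple root $\alpha_h$ other than $\alpha_1,\alpha_2$, let $y_h=\varpi_h|_C$. These elements are linearly independent. Let $\gamma_h$ be the automorphism of $F$ acting by $\epsilon^{2B(y_h,\mu)}$ in degree $\mu$. The $\gamma_h$ generate a finite abelian group $A$, whose order is invertible in $k$.

\begin{lem}\label{equivariant}
Every deformation of $F$ is isomorphic to an $A$-equivariant one, which is unique up to equivariant isomorphism.
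\end{lem}

\begin{proof}
We first show that $\gamma_h$ extends to every first order deformation $F'$. Let $U$ be the indecomposable tilting module of highest weight $\varpi_h$. Its $C$-weight space of weight $y_h$ is a line with trivial action of $\SL_3$. Choose a basis $(v_a)$ of $F'(U)$ lifting a homogeneous basis, with $v_0$ lifting this line.

The image under $F'$ of the symmetry $U\otimes M\to M\otimes U$ has the form
$$v_a\otimes w\mapsto\sum_b\ell_{ab}(M)w\otimes v_b.$$
The operators $\ell_{ab}(M)$ are natural in $M$. Under the tensor structure of $F'$, they satisfy
$$\ell_{00}(M\otimes M')=\sum_b\ell_{0b}(M)\otimes\ell_{b0}(M').$$
Modulo $\fm$, the symmetry preserves the $C$-weight of each factor. So $\ell_{0b}\equiv\ell_{b0}\equiv0$ for $b\ne0$, while $\ell_{00}\equiv\gamma_h^{\pm1}$. Since $\fm^2=0$, the operator $\ell_{00}$ is a monoidal automorphism of $F'$ extending $\gamma_h^{\pm1}$. Hence $A$ acts trivially on isomorphism classes of first order deformations.

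Now realize all deformations on fixed $\Lambda$-graded free modules, so that $A$ acts on them by conjugation. We argue by induction on the length of $R$. Let $R\to R'$ be a surjection with kernel isomorphic to $k$, and let $F'$ be a deformation over $R$ which is invariant over $R'$. The lifts of $F'\otimes R'$ form an affine space over the vector space of first order deformations. Averaging over $A$ gives an invariant lift $F''$, and the difference $\delta=F'-F''$ has average zero. So
$$\delta=|A|^{-1}\sum_{\gamma\in A}(\delta-\gamma\delta).$$
Each summand is a trivial first order deformation. Therefore $F'\cong F''$.

The isomorphisms between two isomorphic invariant deformations form a torsor, compatible with $A$, under the group of automorphisms congruent to $1$ modulo $\fm$. This group is nilpotent and uniquely $|A|$-divisible. Its first $A$-cohomology is therefore trivial, and the torsor has a fixed point.
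\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
Consider the finitely many degrees occurring in the images of $Y$, $Y\otimes Y$, $\bigwedge^2Y$, $\bigwedge^2Y\otimes Y$ and $\bigwedge^3Y$. Choose $B$ generic, and then choose the order of $\epsilon$ large.

If $G$ has rank at least $4$, there are at least two elements $y_h$. No non-zero $\mu\in\Lambda$ is proportional to both, so $A$ separates all these degrees.

If $G=\SL_4$, there is one $y_h$, and $A$ separates the $D$-components of these degrees. This still isolates the top parts. Indeed, there is a homomorphism $D\to\Z/3$ taking the degree of every basis vector of $V$ to $1$. The top parts of $Y$, $Y\otimes Y$, $\bigwedge^2Y$ and $\bigwedge^3Y$ are exactly the parts of class $1$, $2$, $2$ and $0$.

Take an equivariant deformation of $F$. In both cases, the images of the merge $Y\otimes Y\to\bigwedge^2Y$ and of the split restrict to $D$-graded maps $m,s$ between the top parts. The square switch relation \cite[Section 3.1]{Jo} says that the square on $\bigwedge^2Y\otimes Y$ is the identity plus a map factoring through $\bigwedge^3Y$. The top part of $\bigwedge^3Y$ has $D$-degree zero. Hence $\theta'\theta$ is the identity in every non-zero weight.

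Lemma \ref{recover}(2) now gives a point of $\widehat X_\xi(R)$. By Lemma \ref{equivariant}, this defines a natural map $\Def_F\to\widehat X_\xi$. The twist only rescales each point and line, so this map is a left inverse to $\widehat X_\xi\to\Def_F$.
\end{proof}

Taking $S=\mathrm{Spec}\,\Z/p^r$ gives the following.

\begin{cor}\label{nolift}
Let $G$ and $k$ be as in Theorem \ref{retract}, with $\mathrm{char}\,k=p>0$. For every $r\ge1$, there is a fiber functor on $\Tilt(G)$ which lifts to a test ring $R$ if and only if $p^r=0$ in $R$.
\end{cor}

\begin{rem}
The operator $\varphi$ also says something about the functors of \cite{Jo}. Let $\mathcal T$ be a triangle presentation of type $\tilde A_2$ and order $q\equiv1$ mod $p$, whose group $\Gamma$ has $\Hom(\Gamma,\Z/p)=0$. Here $\varphi=1$, and $\omega$ is the indicator function of the triples of points in $\mathcal T$.

Suppose $\partial\in\mathrm{End}(V)$ annihilates $\omega$, and let $a\ne a'$ be points. Of the $q+1\ge3$ triples $(a',b,c)$, only one has $(a,b)$ beginning a triple, and only one has $(c,a)$ beginning a triple. Evaluating $\partial\omega$ at $(a,b,c)$ for any other gives $\partial_{a'a}=0$. So $\partial$ is diagonal. It then defines a homomorphism $\Gamma\to k$, and must vanish.

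It follows that $\varphi=1$ in every deformation, since a leading term of $\varphi-1$ would be such a $\partial$. The circle relation now gives $q^2+q+1=3$ in $R$. Thus these functors do not lift to characteristic $0$ either.
\end{rem}

\subsection{Image of the crossing}

A fiber functor on $\Web(\SL_3)$ sends the crossing to an involutive solution $\check R=sm-1$ of the Yang--Baxter equation. A deformation of $\check R$ need not come from a fiber functor for $\SL_3$, but it still determines a configuration.

\begin{prop}\label{ybe}
Suppose $\mathrm{char}\,k\ne2,3$. For every $S$ of finite type over $\Z$ and every $s\in S(k)$, there is an involutive solution of the Yang--Baxter equation over $k$ whose functor of involutive deformations has $\widehat S_s$ as a retract.
\end{prop}

\begin{proof}
Take the crossing of $F(\xi,\xi)$, and let $\check R$ be an involutive deformation. The map $H\mapsto\tr_2(\check R(1\otimes H))$ on $\mathrm{End}(V)$ is bijective, since modulo $\fm$ it is a rotated crossing. That is, $\check R$ is skew-invertible. For any skew-invertible solution, the operator $H$ with $\tr_2(\check R(1\otimes H))=1$ has the property that $H\otimes H$ commutes with $\check R$. This is a formal consequence of the braid relation; see \cite{GPS}. By (\ref{bigon}), $H\equiv-\varphi^{-1}$ modulo $\fm$. Lemma \ref{weights}(2) then shows that $\check R$ is canonically graded by $D_0$.

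Let $W$ be the image of $1+\check R$, and factor $1+\check R=sm$ through $W$. The sum over $S_3$ acting on $V^{\otimes3}$ equals $(s\otimes1)(\theta'\theta-1)(m\otimes1)$. It is six times an idempotent. In non-zero weight it vanishes modulo $\fm$, and hence it vanishes. So Lemma \ref{recover}(1) applies, and gives the retraction as before.
\end{proof}

\end{document}
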